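\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ring}{\widehat{QH}(\mathbb{CP}^{\infty})}

\begin{document}
\title{Stable quantum classes from Bott's loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev's quantum classes on $\Omega SU\simeq BU$ count holomorphic sections in families of projective bundles over the sphere. He proved that they are Chern classes up to a unit: $qc_k=c_k\cdot q^k$. We give a short proof directly from the definition. For the loops occurring in Bott's periodicity map, Liouville's theorem forces every holomorphic section of negative degree to be constant. The count is then empty on every Schubert class of degree $2k$ but one, where it consists of a single nondegenerate section.
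\end{abstract}

\maketitle

\section{Introduction}

The space $BU\simeq\Omega SU$ carries cohomology classes of two origins. As a classifying space it has the Chern classes. As a space of loops acting on projective spaces it has the quantum classes of Savelyev \cite{QCC,Sav}, which are parametric Gromov--Witten invariants extending the Seidel representation \cite{Seidel}. The main theorem of \cite{Sav} identifies the two. We prove it here by listing the relevant holomorphic curves explicitly.

\subsection{Outline}

A cycle $f\colon B^{2k}\to\Omega SU(n)$ determines, by clutching, a family of $\CP^{n-1}$-bundles over $\CP^1$. Evaluating their holomorphic sections at one point of $\CP^1$ gives a homology class in $\CP^{n-1}$. This defines
\[
qc^n_k\in H^{2k}\bigl(\Omega SU(n),QH(\CP^{n-1})\bigr).
\]
In the limit $n\to\infty$ the coefficients are taken in $\ring=\Q[q,q^{-1}]$, where $q^k$ stands for $[\CP^{k-1}]$ when $k\ge1$.

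\begin{theorem}[Savelyev \cite{Sav}]\label{thm.main}
The classes $qc^n_k$ stabilize to classes $qc_k$ on $\Omega SU\simeq BU$ with coefficients in $\ring$, and
\[
qc_k=c_k\cdot q^k .
\]
The classes $qc_1,qc_2,\dots$ are algebraically independent over $\ring$ and generate the algebra $H^*(BU,\ring)$.
\end{theorem}

We obtain all of this, including stabilization, from a statement at finite $n$. It covers the whole stable range $2k\le 2n-2$ of \cite{Sav}. We write $c_k$ also for the restriction of the Chern class to $\Omega SU(n)$.

\begin{theorem}\label{thm.finite}
If $1\le k\le n-1$, then $qc^n_k=c_k\cdot[\CP^{k-1}]$.
\end{theorem}

The idea is that $c_k$ is characterized by two properties: it vanishes on bundles of rank less than $k$, and it takes the value $1$ on the universal quotient bundle of $\CP^k$. Bott's map turns a bundle of rank $r$ into a family of loops whose sections of negative degree are all constant, with values in a fixed $\CP^{r-1}$. For $r<k$ this space is too small to carry the class $[\CP^{k-1}]$. For the quotient bundle of $\CP^k$, the space of these sections is $\CP^{k-1}$ itself.

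The proof in \cite{Sav} verifies the axioms for Chern classes and applies the splitting principle. Stabilization is proved first, either through the energy flow on the loop group or, following a suggestion of McDuff, through positivity of intersections and automatic transversality. The Whitney sum formula is the gluing theorem of \cite{QCC}, and the normalization axiom is an obstruction bundle computation. None of these steps is needed below. From Gromov--Witten theory we use only the definition of the classes, with the compactness and implicit function theorems on which it rests.

Chow later studied these invariants for all flag varieties, first by quilted Floer theory \cite{Chow1} and then algebraically \cite{Chow2}. The second paper computes them completely and identifies them with Peterson's map \cite{LS}, so it is much more general than this note. It works equivariantly, with moduli of stable maps over resolutions of affine Schubert varieties. The strategy of testing on a Schubert basis, where the sections can be counted one by one, is already there. Our simplification is to stay inside Bott's Grassmannians, where no theory of these moduli spaces is required.

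Two other ingredients are familiar. Constant sections at fixed points are the basis of the computations in \cite{MT,QCC,Sav}. In particular, the normalization in \cite{Sav} uses circle subgroups with a fixed line of weight $1$ and a moving line of weight $-1$. Our cycle $f_k$ below exchanges these roles, and this removes the obstruction bundle. The use of Liouville's theorem is the classical one from Birkhoff factorization \cite[Chapter 8]{PS}.

\section{Setup}

We fix conventions, state the main step, and deduce the theorems from it. Homology has rational coefficients. A \emph{smooth cycle} is a smooth map from a closed oriented manifold. By Thom's theorem \cite{Thom}, such cycles span the rational homology of a manifold.

\subsection{Topological preliminaries}

Let $G_{r,n}$ be the Grassmannian of $r$-planes in $\C^n$. We regard $\C^r=\langle e_1,\dots,e_r\rangle$ as a subspace of $\C^n$. Write $P_V$ for the orthogonal projection onto a subspace $V$. For a projection $P$ put $z^P=zP+(1-P)$.

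\subsubsection*{Bott periodicity}
With $W=\C^r$, define
\begin{equation}\label{eq.bott}
\beta\colon G_{r,n}\to\Omega SU(n),\qquad
\beta(V)(\theta)=e^{2\pi i\theta P_W}\,e^{-2\pi i\theta P_V}.
\end{equation}
Replacing $V$ by $V\oplus0\subset\C^n\oplus\C$, or by $\C\oplus V\subset\C\oplus\C^n$, only adds an identity block to the loop. Bott's theorem \cite{Bott}, \cite[\S23]{Milnor} says that in the limit these maps give a homotopy equivalence $BU\simeq\Omega SU$. Under it, each composite
\[
G_{r,n}\xrightarrow{\ \beta\ }\Omega SU(n)\to\Omega SU\simeq BU
\]
classifies the stable class of the tautological bundle. As in \cite{Sav}, the tautological bundle is thus the space of weight $-1$.

\subsubsection*{Schubert cells}
The group $H_{2k}(BU)$ has a basis of Schubert classes indexed by the partitions $\lambda$ of $k$; see \cite[\S\S6, 14]{MSt} or \cite[\S9.4]{Fulton}. If $\lambda$ has $r$ parts, the largest being $\lambda_1$, its class comes from a Schubert variety in $G_{r,r+\lambda_1}$. The only partition with $r=k$ is $(1,\dots,1)$, and its variety is all of $G_{k,k+1}$.

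For $k\le n-1$ we parametrize this last variety by $\CP^k=\PP(\C^{k+1})$, with its complex orientation, and set
\[
f_k\colon\CP^k\to\Omega SU(n),\qquad f_k(L)=\beta(V_L),\qquad V_L=L^\perp\cap\C^{k+1}.
\]

\begin{lemma}\label{lem.span}
Let $1\le k\le n-1$. Then $H_{2k}(\Omega SU(n))$ is spanned by $[f_k]$ and the subspaces $\beta_*H_{2k}(G_{r,n})$ with $1\le r<k$. The class $c_k$ vanishes on these subspaces, and $c_k[f_k]=1$.
\end{lemma}

\begin{proof}
Since $SU(m+1)/SU(m)=S^{2m+1}$, the map $\Omega SU(n)\to\Omega SU$ is $(2n-1)$-connected, so it is an isomorphism on $H_{2k}$. Every partition of $k$ satisfies $r+\lambda_1\le k+1\le n$. Hence each Schubert class comes from the corresponding $G_{r,n}$, which proves the first claim. A bundle of rank $r<k$ has $c_k=0$. Finally, the bundle with fibers $V_L$ is isomorphic to $\C^{k+1}/\mathcal O(-1)$. Its total Chern class is $(1-h)^{-1}$, where $h$ is the hyperplane class, so $c_k[f_k]=h^k[\CP^k]=1$.
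\end{proof}

\subsection{Quantum homology}

As a vector space, $QH(\CP^{n-1})$ is $H_*(\CP^{n-1})$, with basis $q^j=[\CP^{j-1}]$ for $1\le j\le n$. This notation is compatible with the inclusions $\CP^{n-1}\subset\CP^{m-1}$, and it embeds all these spaces linearly in the ring $\ring=\Q[q,q^{-1}]$. The quantum product at finite $n$ will play no role.

\subsection{Quantum characteristic classes of \texorpdfstring{$\Omega SU(n)$}{the loop group}}

We recall the definition from \cite{QCC}, with the conventions of \cite{Sav}. Let $f\colon B^{2k}\to\Omega SU(n)$ be a smooth cycle. For $b\in B$, form $X_b\to\CP^1$ by gluing $D_0\times\CP^{n-1}$ to $D_\infty\times\CP^{n-1}$ through
\[
(\theta,x)_0\sim(\theta,f(b)(\theta)\,x)_\infty .
\]
The disk $D_\infty$ has its standard orientation and $D_0$ the opposite one. So there is a holomorphic coordinate $z$ on $\CP^1$ with $D_0=\{|z|\le1\}$ and
\begin{equation}\label{eq.z}
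z=e^{-2\pi i\theta}\quad\text{on the equator}.
\end{equation}

A smooth family $\{J_b\}$ of almost complex structures on the $X_b$ is \emph{admissible} if the projections to $\CP^1$ are holomorphic and the fibers carry the standard complex structure. A section $u$ has \emph{degree} $d$ if $u^*T^{vert}X_b$ has Chern number $nd$. For a generic admissible family, the pairs $(b,u)$ with $u$ a $J_b$-holomorphic section of degree $d$ form an oriented manifold of dimension
\[
2(n-1+k+nd),
\]
and $(b,u)\mapsto u(0)$ is a pseudocycle in $\CP^{n-1}$. The sum over $d$ of the classes of these pseudocycles is $qc^n_k[f]$. It is independent of $\{J_b\}$ and depends only, and linearly, on the homology class of $f$.

The stable classes are defined by $qc_0=1$ and, for $k\ge1$, by $qc_k[f]=qc^n_k[f]\in\ring$ for large $n$. That this is well defined is part of Theorem \ref{thm.main}.

From now on $1\le k\le n-1$. The dimension above lies between $0$ and $2n-2$ only for $d=-1$, when it equals $2k-2$. Therefore
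\begin{equation}\label{eq.N}
qc^n_k[f]=N(f)\,[\CP^{k-1}],
\end{equation}
where $N(f)$ is the intersection number of the degree $-1$ pseudocycle with
\[
C=\PP\langle e_k,\dots,e_n\rangle\cong\CP^{n-k}.
\]

Given any admissible family, call $(b,u)$ a \emph{solution} if $u$ is a $J_b$-holomorphic section of degree $-1$ and $u(0)\in C$. Linearize the Cauchy--Riemann equation at a solution in both variables $b$ and $u$, and restrict to variations with $\dot u(0)\in TC$. The resulting operator has index $0$. The solution is \emph{nondegenerate} if this operator is injective, and hence invertible. It then has a sign, which is $+1$ when $B$ is a complex manifold and the operator is complex linear \cite[\S3.2, Appendix A.2]{MS}. The following standard observation lets us compute with a family that is not generic.

\begin{lemma}\label{lem.count}
Suppose an admissible family has no holomorphic sections of degree less than $-1$, and all its solutions are nondegenerate. Then they are finite in number, and $N(f)$ is their signed count.
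\end{lemma}

\begin{proof}
Take a sequence of solutions for admissible families converging to $\{J_b\}$. By Gromov compactness \cite{MS}, a subsequence converges to a $J_b$-holomorphic section of degree $-1-m$, for some $b$, together with spheres in the fibers of total degree $m\ge0$. The hypothesis gives $m=0$. So there are no bubbles, and the subsequence converges smoothly to a solution for $\{J_b\}$. By the implicit function theorem, each nondegenerate solution is isolated and continues uniquely, with the same sign, to every nearby family. Hence the solutions for $\{J_b\}$ are finite in number and correspond bijectively to those of a nearby generic family.
\end{proof}

The theorems now reduce to two counts, which are carried out in Section \ref{sec.main}.

\begin{proposition}\label{prop.main}
Let $1\le k\le n-1$.
\begin{enumerate}
\item If $1\le r<k$, then $N(\beta\circ g)=0$ for every smooth cycle $g\colon B^{2k}\to G_{r,n}$.
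\item $N(f_k)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
By Lemma \ref{lem.span} and Proposition \ref{prop.main}, the linear functionals $N$ and $c_k$ agree on a spanning set of $H_{2k}(\Omega SU(n))$. Now apply \eqref{eq.N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $k\ge1$ and every $n\ge k+1$, Theorem \ref{thm.finite} gives $qc^n_k[f]=c_k[f]\,q^k$. The right side depends only on the image of $[f]$ in $H_{2k}(\Omega SU)$. So the stable class is well defined and equals $c_k\cdot q^k$. For $k=0$ this formula is the definition. The algebra $H^*(BU,\ring)$ is the polynomial algebra over $\ring$ on $c_1,c_2,\dots$. Since $q$ is a unit, it is also the polynomial algebra on $qc_1,qc_2,\dots$.
\end{proof}

\section{Main arguments}\label{sec.main}

Let $V\in G_{r,n}$ and $W=\C^r$. By \eqref{eq.bott} and \eqref{eq.z}, the loop $\beta(V)$ is the restriction to the equator of
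\[
\gamma_V(z)=z^{-P_W}z^{P_V},\qquad z\in\C^*.
\]
Let $E_V$ be the holomorphic vector bundle on $\CP^1$ that is trivial over the charts $\C$ and $\CP^1\setminus\{0\}$, with transition $x_\infty=\gamma_V(z)\,x_0$. Then $\PP(E_V)$ is the bundle clutched by $\beta(V)$. Explicitly, choose a smooth function $\rho>0$ equal to $|z|$ near the equator and to $1$ near the poles. The changes of frame $\rho^{P_V}$ and $\rho^{P_W}$ in the two charts turn the transition near the equator into the unitary one, $\gamma_V(z/|z|)$. They are linear on fibers and smooth in $V$. So the complex structures of the $\PP(E_V)$ form an admissible family over any smooth cycle in $G_{r,n}$, and we always use this family.

We will use the two matrix functions
\[
z^{P_V}=(1-P_V)+zP_V,\qquad z^{P_W-1}=P_W+z^{-1}(1-P_W).
\]
The first is holomorphic on $\C$, with value $1-P_V$ at $0$. The second is holomorphic on $\CP^1\setminus\{0\}$, with value $P_W$ at $\infty$.

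\begin{lemma}\label{lem.sections}
The bundle $\PP(E_V)$ has no holomorphic sections of degree less than $-1$. Those of degree $-1$ are exactly the sections equal in both charts to a constant $[v]$, with $0\ne v\in W\cap V^\perp$.
\end{lemma}

\begin{proof}
A holomorphic section is a holomorphic line subbundle $\Lambda\subset E_V$. Its vertical tangent bundle $\operatorname{Hom}(\Lambda,E_V/\Lambda)$ has Chern number $-n\deg\Lambda$, because $\det\gamma_V=1$. So a section of degree $-m$ has $\Lambda\cong\mathcal O(m)$. Such a subbundle is given by nowhere vanishing holomorphic maps $x_0\colon\C\to\C^n$ and $x_\infty\colon\CP^1\setminus\{0\}\to\C^n$ with $x_\infty=z^m\gamma_Vx_0$, that is,
\begin{equation}\label{eq.match}
z^{1-m}\,z^{P_W-1}x_\infty=z^{P_V}x_0\quad\text{on }\C^*.
\end{equation}
For $m\ge1$ the left side is holomorphic at $\infty$ and the right side is holomorphic at $0$. By Liouville's theorem both equal a constant vector $v$, and $v\ne0$ because $z^{P_V}$ is invertible on $\C^*$.

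If $m\ge2$, the left side vanishes at $\infty$, a contradiction. If $m=1$, evaluation at $\infty$ gives $v\in W$, and evaluation at $0$ gives $v\in V^\perp$. Both matrices then fix $v$, so $x_0=x_\infty=v$. Conversely, every such constant satisfies \eqref{eq.match} with $m=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
(1) For $r<k$, the space $\PP(W)=\PP\langle e_1,\dots,e_r\rangle$ is disjoint from $C$. By Lemma \ref{lem.sections} there are no solutions, and Lemma \ref{lem.count} gives $N(\beta\circ g)=0$.

(2) Now $W=\C^k$, and $\PP(W)\cap C$ is the single point $[v]$, where $v=e_k$. This vector is orthogonal to $V_L$ only for $L=[v]$. By Lemma \ref{lem.sections} there is exactly one solution, namely $L=[v]$ with the constant section $[v]$. By Lemma \ref{lem.count}, it remains to show that its linearized operator is complex linear and injective.

Put $V=V_{[v]}=v^\perp\cap\C^{k+1}$. A first order variation of the solution has the form
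\[
L_t=[v+t\eta],\qquad u_0=[v+t\xi_0],\qquad u_\infty=[v+t\xi_\infty],
\]
where $\eta\in V=T_{[v]}\CP^k$, and $\xi_0,\xi_\infty$ are smooth functions on the two charts with values in $v^\perp\subset\C^n$. Let $P_t$ be the projection onto $V_{L_t}$. Differentiating $P_t(v+t\eta)=0$ gives $\dot P_0v=-\eta$. The condition that $u_0$ and $u_\infty$ define a section is
\[
\bigl[z^{P_W-1}(v+t\xi_\infty)\bigr]=\bigl[z^{P_t}(v+t\xi_0)\bigr].
\]
At $t=0$ both vectors equal $v$, and their derivatives lie in $v^\perp$. So to first order the condition reads
\begin{equation}\label{eq.lin}
z^{P_W-1}\xi_\infty=z^{P_V}\xi_0+(1-z)\eta\quad\text{on }\C^*.
\end{equation}
The constraint at $0$ is $\xi_0(0)\in T_{[v]}C=W^\perp$. In each chart the complex structure is the product structure, independent of $L$. Hence the linearized operator is
\[
(\eta,\xi_0,\xi_\infty)\mapsto(\bar\partial\xi_0,\bar\partial\xi_\infty),
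\]
defined on the triples satisfying \eqref{eq.lin} and the constraint. These conditions and the operator are complex linear.

Suppose a triple lies in the kernel. By Liouville's theorem, both sides of \eqref{eq.lin} equal a constant vector $w$. Evaluation at $\infty$ gives $w\in W\cap v^\perp\subset V$. Evaluation at $0$ gives $w=(1-P_V)\xi_0(0)+\eta$, and applying $P_V$ we find $w=\eta$. Then $z^{P_V}\xi_0=z\eta=z^{P_V}\eta$, so $\xi_0\equiv\eta=w\in W$. The constraint $\xi_0(0)\in W^\perp$ forces $w=0$. Thus $\eta$, $\xi_0$ and $\xi_\infty$ all vanish. The unique solution is nondegenerate and positive, and $N(f_k)=1$.
\end{proof}

\end{document}
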